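\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\actl}{\rightharpoonup}
\newcommand{\actr}{\leftharpoonup}

\begin{document}
\title[Radford's formula without projective objects]
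{Radford's $S^4$-formula for tensor categories without projective objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a distinguished invertible object $D$ of a tensor category in terms of
the groups $\Ext^d(I,\be)$, where $I$ is an injective ind-object, and construct from it
an isomorphism of tensor functors $V^{**}\to D\otimes{}^{**}V\otimes D^{-1}$.
The case $d=0$ is the categorical Radford formula of Etingof, Nikshych and Ostrik,
as extended by Shibata and Shimizu. For comodules over a Hopf algebra we obtain a
recent theorem of Wu and Zhu without its coreflexivity hypothesis.
We prove that $D$ exists in every noetherian tensor category satisfying a polynomial
identity, and in every tensor category whose objects are the finite dimensional
modules over a fully bounded noetherian algebra.
Finally, we construct a noetherian tensor category in which Radford's formula fails.
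\end{abstract}
\maketitle

\section{Introduction}

The antipode $S$ of a finite dimensional Hopf algebra $H$ obeys Radford's formula \cite{R}
\begin{equation}\label{hopf}
S^4(h)=g(\alpha\actl h\actr\alpha^{-1})g^{-1},
\end{equation}
in which $g$ is a grouplike element and $\alpha$ is a character of $H$.
Etingof, Nikshych and Ostrik \cite[Theorem 3.3]{ENO} found the categorical statement
behind it: a finite tensor category contains an invertible object $D$ for which there is
an isomorphism of tensor functors
\begin{equation}\label{radford}
\delta:\ ?^{**}\to D\otimes{}^{**}?\otimes D^{-1}.
\end{equation}
We say that \emph{Radford's formula holds} in a tensor category if such $D$ and $\delta$ exist.

Finiteness has since been relaxed in two directions. Shibata and Shimizu
\cite[Corollary 5.13]{SS}, using the Nakayama functor as in \cite{FSS}, proved
\eqref{radford} for tensor categories with a nonzero projective object. The
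corresponding result for Hopf algebras is in \cite{BBT}. Without projective objects,
the results we know of concern Hopf algebras. Refining \cite{BZ}, Wu and Zhu \cite{WZ}
proved \eqref{hopf} for Artin--Schelter (AS) Gorenstein and co-Gorenstein Hopf algebras
under additional hypotheses. In the co-Gorenstein case they assume that the coradical is
coreflexive. Some hypothesis is unavoidable, since for quantum loop algebras the double
dual shifts the spectral parameter.

Our main theorem (Theorem~\ref{main}) applies to tensor categories with no finiteness
condition and no fiber functor. It says that Radford's formula holds as soon as, in a single degree
$d$, the groups $\Ext^d(I,\be)$ vanish for all indecomposable injective ind-objects $I$
but one, this one being the hull of an invertible object and giving a one-dimensional group.
The theorems of \cite{ENO} and \cite{SS} are the case $d=0$.

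We then show that this hypothesis is often automatic. Call a tensor category
\emph{noetherian} if the injective hulls of its objects are artinian (equivalently, their
pro-projective covers are noetherian). We prove that Radford's formula holds
\begin{enumerate}
\item[(a)] in every tensor category that is equivalent, as a linear category, to the finite
dimensional modules over a fully bounded noetherian algebra $A$, for instance a noetherian PI
algebra (Theorem~\ref{fbn});
\item[(b)] in every noetherian tensor category whose basic algebra satisfies a polynomial
identity (Corollary~\ref{pi}).
\end{enumerate}
Neither statement has a homological hypothesis. The theorem of \cite{ENO} is the case of (a)
where $A$ is finite dimensional.

It is natural to expect that the polynomial identity in (b) is superfluous, by analogy with
the Brown--Goodearl conjecture that noetherian Hopf algebras are AS-Gorenstein. We show that this
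expectation is false: there is a noetherian tensor category in which \eqref{radford} fails
already on objects (Theorem~\ref{counter}). The example has infinitely many simple objects and no
fiber functor. We do not settle the case of finitely many simple objects, nor the Brown--Goodearl
conjecture itself.

Section~\ref{integral} introduces the distinguished invertible object, and
Section~\ref{construction} contains the proof of the main theorem.
In Section~\ref{criterion} we show that, when all $\Ext$ groups between objects are finite
dimensional, the invertibility and one-dimensionality in its hypothesis follow from a mere finiteness
condition. This criterion is verified for the categories (a) and (b) in Section~\ref{bounded}.

In Section~\ref{comparison} we return to Hopf algebras. We remove the coreflexivity hypothesis from
the co-Gorenstein theorem of \cite{WZ}, and prove \eqref{hopf} for fully bounded noetherian Hopf
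algebras. The counterexample is constructed in Section~\ref{example}.

\section{An analogue of the homological integral}\label{integral}

Let $k$ be any field. A \emph{tensor category} is an essentially small $k$-linear abelian rigid
monoidal category $\C$ with objects of finite length, finite dimensional morphism spaces and
$\End(\be)=k$; see \cite{EGNO}. We suppress associativity constraints. As in \cite{ENO}, the
evaluation is a morphism $\ev_V:V^*\otimes V\to\be$. For a vector space, the star denotes the linear dual.

All $\Ext$ groups are computed in the category $\Ind\C$ of ind-objects. For objects of $\C$ they agree
with those of $\C$, since $D^b(\C)\to D(\Ind\C)$ is fully faithful \cite[Section 15.3]{KS}.
We use the following standard facts \cite{G}. Directed unions of injective ind-objects are
injective. Every injective is a direct sum of injective hulls $I(L)$ of simple objects $L$. The
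algebra $\End(I(L))$ is local with residue ring $\End(L)$. We put
\[
\II=\bigoplus_L I(L),
\]
with one summand for each isomorphism class of simple objects. For $X\in\C$ the space $\Hom(X,\II)$ is
finite dimensional, of dimension at least the length of $X$.

The tensor product extends to an exact bifunctor on $\Ind\C$, and a product of nonzero objects is
nonzero. For $U,W\in\C$ and ind-objects $X,Y$, adjunction gives
\begin{equation}\label{adj}
\Ext^i(X,\,U\otimes Y\otimes W)\cong\Ext^i(U^*\otimes X\otimes{}^*W,\,Y).
\end{equation}
These isomorphisms are natural and compatible with tensor products in $U$ and $W$. In particular, the
tensor product of an injective with any ind-object is injective.

\begin{definition}\label{dist}
An invertible object $D$ of $\C$ is \emph{distinguished of degree $d$} if
$\dim\Ext^d(I(D),\be)=1$ and $\Ext^d(I(L),\be)=0$ for all simple $L\not\cong D$.
\end{definition}

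\begin{remark}
If $\C$ has a nonzero projective object, then the projective cover of $\be$ is the injective hull of an
invertible object \cite{EGNO,SS}, and this object is distinguished of degree $0$. For finite $\C$ it is the
object $D$ of \cite{ENO}, by Theorem 6.1 of that paper. In higher degrees, Definition~\ref{dist} is
a categorical form of the homological integral of \cite{LWZ} and the homological cointegral of \cite{WZ}.
\end{remark}

Let $\Q$ be the category of injective ind-objects $I$ such that $\dim\Hom(X,I)<\infty$ for all
$X\in\C$. It contains the injective hull of every object of $\C$. By \eqref{adj} it is stable under
tensoring with objects of $\C$ on either side.

\begin{lemma}\label{pairing}
If $D$ is distinguished of degree $d$, then $\Ext^d(I,\be)\cong\Hom(D,I)^*$, naturally in $I\in\Q$.
\end{lemma}
\begin{proof}
Fix a basis vector $\lambda$ of $\Ext^d(I(D),\be)$. The local algebra $\End(I(D))$ acts on this line
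through a character, which has to be restriction to $\End(D)=k$. Given $e\in\Ext^d(I,\be)$ and
$f:D\to I$, extend $f$ to $\tilde f:I(D)\to I$ and define a scalar $\langle e,f\rangle$ by
$\tilde f^*e=\langle e,f\rangle\lambda$.

Write $I=I(D)^n\oplus I'$, where $I'$ is a sum of other indecomposable injectives. Then $\Hom(D,I')=0$.
Also $\Ext^d(I',\be)=0$, because $\Ext^d(?,\be)$ turns sums into products. So $\langle e,f\rangle$ does not
depend on $\tilde f$, and it is the standard pairing $k^n\times k^n\to k$. Naturality is clear from the definition.
\end{proof}

\begin{lemma}\label{yoneda}
For $X,X'\in\C$, every natural transformation $\tau:\Hom(X,?)\to\Hom(X',?)$ of functors on $\Q$ is
induced by a unique morphism $X'\to X$.
\end{lemma}
\begin{proof}
Let $\iota:X\to I(X)$ be the injective hull. By naturality, $\tau(\iota)$ is killed by every
morphism $I(X)\to I(L)$ that kills $\iota$. The common kernel of these morphisms is $X$, so
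$\tau(\iota)=\iota u$ for a unique $u:X'\to X$. Any $f:X\to I$ with $I\in\Q$ has the form $\tilde f\iota$, and then
$\tau(f)=\tilde f\tau(\iota)=fu$.
\end{proof}

\section{Construction of the Radford isomorphism}\label{construction}

The proof below follows the principle of \cite{FSS,SS} that the Nakayama functor is a twisted
bimodule functor, with $\Ext^d$ in the place of $\Hom$.

\begin{theorem}\label{main}
Let $\C$ be a tensor category with a distinguished invertible object $D$ of some degree $d\ge0$.
Then there is an isomorphism of tensor functors
\[
\delta:\ ?^{**}\to D\otimes{}^{**}?\otimes D^{-1}.
\]
\end{theorem}
\begin{proof}
By a \emph{model} of $V\in\C$ we mean an object $X\in\C$ together with an isomorphism
$\Ext^d(I,V)\cong\Hom(X,I)^*$ natural in $I\in\Q$. These spaces are finite dimensional, so by
Lemma~\ref{yoneda} there is exactly one isomorphism between any two models of $V$ that respects
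their structures. By Lemma~\ref{pairing}, $D$ is a model of $\be$.

Let $X$ be a model of $V$, and let $U,W\in\C$. Using \eqref{adj} twice we get
\begin{align*}
\Ext^d(I,\,U\otimes V\otimes W)&\cong\Ext^d(U^*\otimes I\otimes{}^*W,\,V)\\
&\cong\Hom(X,\,U^*\otimes I\otimes{}^*W)^*\\
&\cong\Hom(U^{**}\otimes X\otimes{}^{**}W,\,I)^*.
\end{align*}
This makes $U^{**}\otimes X\otimes{}^{**}W$ a model of $U\otimes V\otimes W$. The naturality and
multiplicativity of \eqref{adj} give three properties of this construction.
\begin{enumerate}
\item[(i)] The displayed isomorphism is natural in $U$ and $W$.
\item[(ii)] If $f$ is an isomorphism of models, so is $\id\otimes f\otimes\id$.
\item[(iii)] Applying the construction for $(U,W)$ and then for $(U',W')$ yields the same model as
applying it for $(U'\otimes U,\,W\otimes W')$.
\end{enumerate}

In particular, $V^{**}\otimes D$ and $D\otimes{}^{**}V$ are both models of $V$. Let
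\[
\gamma_V:V^{**}\otimes D\to D\otimes{}^{**}V
\]
be the isomorphism of models. It is natural in $V$ by (i) and Lemma~\ref{yoneda}. By (ii) and (iii), both arrows in
\[
V^{**}\otimes W^{**}\otimes D\xrightarrow{\ \id\otimes\gamma_W\ }
V^{**}\otimes D\otimes{}^{**}W\xrightarrow{\ \gamma_V\otimes\id\ }
D\otimes{}^{**}V\otimes{}^{**}W
\]
are isomorphisms of models of $V\otimes W$. By uniqueness their composition is $\gamma_{V\otimes W}$,
and likewise $\gamma_\be=\id$. Hence $\delta_V=\gamma_V\otimes\id_{D^{-1}}$ is an isomorphism of tensor functors.
\end{proof}

\section{A criterion for the existence of $D$}\label{criterion}

Call $\C$ \emph{Ext-finite} if $\dim\Ext^i(X,Y)<\infty$ for all $X,Y\in\C$ and all $i$. The next result
is modelled on Farrell's characterization of Poincar\'e duality groups \cite{F}. The objects $D_i$
in its proof are analogues of Tate's dualizing modules for profinite groups \cite{Se}.

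\begin{theorem}\label{crit}
Let $\C$ be an Ext-finite tensor category. Suppose that $\Ext^i(\II,\be)=0$ for $i<d$ and that
$0<\dim\Ext^d(\II,\be)<\infty$. Then $\Ext^i(\II,\be)=0$ for all $i\ne d$, and $\C$ has a distinguished
invertible object of degree $d$. In particular, Radford's formula holds in $\C$.
\end{theorem}
\begin{proof}
\emph{Step 1.} Let $J^\bullet$ be the minimal injective resolution of $\be$. By Ext-finiteness each $J^n$
lies in $\Q$. The contravariant functor $X\mapsto\Hom(\be,J^n\otimes X)^*$ on $\C$ is exact, so it is
represented by an ind-object $\Omega^{-n}$. These objects form a complex $\Omega$, and we put
$D_i=H^{-i}(\Omega)$.

By \eqref{adj} we have $\Hom(\be,V\otimes\Omega^{-n})\cong\Hom(V,J^n)^*$ for $V\in\C$, and these spaces are finite
dimensional. Let $V$ run over the finite length subobjects of an injective $I$. In the limit we obtain
$\Hom(I,J^n)\cong\Hom(\be,I\otimes\Omega^{-n})^*$. The functor $\Hom(\be,I\otimes\,?)$ is exact, because short
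exact sequences of injectives split. Therefore
\begin{equation}\label{Di}
\Ext^i(I,\be)\cong\Hom(\be,\,I\otimes D_i)^*.
\end{equation}
For $M\in\C$ we have $\Hom(\be,\II\otimes M)\cong\Hom({}^*M,\II)$. Hence, for any ind-object $M$, the dimension of
$\Hom(\be,\II\otimes M)$ is at least the length of $M$. So the hypothesis implies that $D_i=0$ for $i<d$ and that
$L:=D_d$ is a nonzero object of $\C$.

\emph{Step 2.} Write $\Hom_{\mathsf D}$ for morphisms in the derived category. If $X$ is a bounded complex in $\C$,
then $J^\bullet\otimes X$ is an injective resolution of $X$. By the definition of $\Omega$, the space of homotopy classes of
chain maps $X\to\Omega[-d]$ is therefore $\Hom_{\mathsf D}(\be,X[d])^*$. The complex $\Omega[-d]$ has no cohomology
in positive degrees, so truncation gives a morphism $\Omega[-d]\to L$ in the derived category. Composing
with it we get linear maps
\[
\varphi_X:\Hom_{\mathsf D}(\be,X[d])^*\to\Hom_{\mathsf D}(X,L).
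\]
They are natural for chain maps, and both sides invert quasi-isomorphisms. So they are natural in $X\in D^b(\C)$.

Choose a finite length subobject $M$ of the cocycles in $\Omega^{-d}$ such that the projection $p:M\to L$ is
surjective. The inclusion $M\to\Omega[-d]$ corresponds to some $\xi\in\Ext^d(\be,M)^*$, and $\varphi_M(\xi)=p$.
Let $V\in\C$, and regard $e\in\Ext^j(V,M)$ as a morphism $V[-j]\to M$. Naturality gives
$p\circ e=\varphi_{V[-j]}(\xi\circ e_*)$. Thus $p_*$ factors, naturally in $V$, as
\begin{equation}\label{factor}
\Ext^j(V,M)\to\Ext^{d-j}(\be,V)^*\to\Ext^j(V,L).
\end{equation}

\emph{Step 3.} Let $j\ge d$, and take the inverse limit of \eqref{factor} over the finite length subobjects
$V\subset\II$. The minimal injective resolutions of $M$ and $L$ lie in $\Q$, and filtered inverse limits of finite
dimensional spaces are exact. So the outer terms become $\Ext^j(\II,M)$ and $\Ext^j(\II,L)$. The middle term
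becomes $0$ if $j>d$, and $\Hom(\be,\II)^*=k$ if $j=d$.

On the other hand, $p_*:\Ext^j(\II,M)\to\Ext^j(\II,L)$ is surjective. Indeed, by \eqref{adj} it is obtained by applying
$\Ext^j(?,\be)$ to $\II\otimes{}^*L\to\II\otimes{}^*M$, which is a monomorphism of injectives and so splits. By
\eqref{adj} and \eqref{Di},
\[
\Ext^j(\II,L)\cong\Hom(\be,\,\II\otimes{}^*L\otimes D_j)^*.
\]
It follows that ${}^*L\otimes D_j=0$ for $j>d$, whence $D_j=0$, and that ${}^*L\otimes L$ has length one.

The coevaluation $\be\to{}^*L\otimes L$ is thus an isomorphism. By the rigidity axiom the evaluation
$L\otimes{}^*L\to\be$ becomes an isomorphism after tensoring with $L$, so it is an isomorphism too. Hence $L$ is
invertible. Now \eqref{Di} reads $\Ext^d(I,\be)\cong\Hom(L^{-1},I)^*$, so $D=L^{-1}$ is distinguished of degree $d$.
\end{proof}

\section{Fully bounded algebras and polynomial identities}\label{bounded}

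A left and right noetherian algebra is \emph{fully bounded} if, in each of its prime quotients, every essential
one-sided ideal contains a nonzero two-sided ideal. Noetherian PI algebras are fully bounded \cite[13.6.6]{MR}.

To allow for more categories we admit algebras $A=\bigoplus_{i,j}e_iAe_j$ with a family of orthogonal idempotents in
place of a unit, and modules $M=\bigoplus_i e_iM$. We assume:
\begin{enumerate}
\item[(A1)] for each $i$, we have $e_iAe_j=e_jAe_i=0$ for all but finitely many $j$;
\item[(A2)] for each finite sum $f$ of the $e_i$, the algebra $fAf$ is fully bounded noetherian.
\end{enumerate}
A unital fully bounded noetherian algebra is the case of a single idempotent. Let $\A$ be the category of finite
dimensional left $A$-modules.

\begin{theorem}\label{fbn}
Suppose that a tensor category $\C$ is equivalent to $\A$ as a $k$-linear category, where $A$ satisfies
{\rm(A1)} and {\rm(A2)}. Then $\C$ satisfies the hypotheses of Theorem~\ref{crit} for some $d$. In particular,
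Radford's formula holds in $\C$.
\end{theorem}

We do not assume that the tensor product extends to all $A$-modules. For algebras finite over an affine center, the
Gorenstein property was deduced from the existence of a monoidal structure in \cite{RWZ}, building on \cite{WZh}. The lemmas
below use noetherian induction in the manner of \cite{StZ}. Each of them also holds with left and right interchanged.

By (A1) and (A2), a finitely generated $A$-module is a noetherian module over a unital, fully bounded noetherian quotient
of $A$. It therefore has a resolution by finite sums of modules $Ae_i$. Let $R$ be a unital prime quotient of $A$, and let $Q$ be its
Goldie quotient ring. We recall the following facts \cite{GW}.
\begin{itemize}
\item Every nonzero ideal of $R$ contains a regular element. In particular, if $\dim R=\infty$, then every finite
dimensional $R$-module is killed by a regular element.
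\item Finitely generated torsion $R$-modules are unfaithful, since $R$ is bounded.
\item If $M$ is a finitely generated $R$-module, then for some $n>0$ the module $M^n$ has a free submodule with torsion quotient.
\end{itemize}

\begin{lemma}\label{devissage}
Let $\X$ be a class of finitely generated left $A$-modules that contains $\A$, has the two out of three property for
short exact sequences, and contains $M$ whenever it contains some $M^n$, $n>0$. Suppose that $\X$ contains every infinite dimensional unital
prime quotient $R$ of $A$ such that $R/Rc\in\X$ for all regular $c\in R$. Then $\X$ contains all finitely generated modules.
\end{lemma}
\begin{proof}
If not, noetherian induction gives a unital quotient $R$ of $A$ such that some finitely generated $R$-module is not in
$\X$, while all unfaithful ones are. Then $R$ is prime: if $\mathfrak{ab}=0$ for nonzero ideals $\mathfrak a,\mathfrak b$,
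every $M$ is an extension of the unfaithful modules $M/\mathfrak bM$ and $\mathfrak bM$. Also $\dim R=\infty$, since
$\A\subset\X$. All finitely generated torsion $R$-modules lie in $\X$, hence so does $R$. By the last fact above, so does every
finitely generated $R$-module. This is a contradiction.
\end{proof}

\begin{lemma}\label{finite}
Let $X\in\A$, and let $M$ be a finitely generated left $A$-module.
\begin{enumerate}
\item[(a)] If $R$ is an infinite dimensional unital prime quotient of $A$, then $\Tor^A_i(Q,X)=0$ and $\Ext^i_A(X,Q)=0$ for all $i$.
\item[(b)] The spaces $\Ext^i_A(X,M)$ are finite dimensional.
\item[(c)] If $M$ has a finite dimensional essential submodule, then $\dim M<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Resolving the right module $R$ shows that $\Tor_i^A(R,X)$ is a finite dimensional left $R$-module. Hence
$\Tor_i^A(Q,X)=Q\otimes_R\Tor_i^A(R,X)=0$. If $P_\bullet$ is a projective resolution of $X$, then $Q\otimes_AP_\bullet$ is thus an
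exact complex over the semisimple ring $Q$. So $\Hom_A(P_\bullet,Q)=\Hom_Q(Q\otimes_AP_\bullet,Q)$ is exact.

(b) Apply Lemma~\ref{devissage} to the class of $M$ for which all $\Ext^i_A(X,M)$ are finite dimensional. Let $R$ be as
in that lemma. The right $R$-module $\Ext^i_A(X,R)$ is finitely generated, and it is torsion by (a). So it is killed by a
regular element $c$. The long exact sequence of
\[
0\to R\xrightarrow{\ \cdot c\ }R\to R/Rc\to0
\]
embeds it in $\Ext^i_A(X,R/Rc)$, which is finite dimensional.

(c) This is a form of Jategaonkar's theorem; we include a proof. Let $\Gamma$ be the largest finite dimensional submodule of
$M$, and suppose $\Gamma\ne M$. Choose a nonzero submodule $U\subset M/\Gamma$ with maximal annihilator. Then
$R=A/\mathrm{ann}\,U$ is prime and infinite dimensional. Since $U$ is faithful over $R$, it is not torsion, so $R$ embeds in some $U^n$.
The preimage of $R$ in $M^n$ is an extension of $R$ by $\Gamma^n$. Right multiplications make $\Ext^1_A(R,\Gamma^n)$ a finite
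dimensional $R$-module, so it is killed by a regular element $c$. Then the extension splits over $Rc$. This is impossible,
as $\Gamma^n$ is essential in $M^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fbn}]
Identify $\Ind\C$ with the category of locally finite $A$-modules. By Lemma~\ref{finite}(c), injective hulls of locally finite
modules are locally finite. So $\Ext$ in $\Ind\C$ agrees with $\Ext_A$, and $\C$ is Ext-finite.

For a finitely generated left module $M$, let $M^\circ$ be the space of functionals that vanish on a submodule of finite
codimension. The functor $M\mapsto M^\circ$ is exact. Indeed, let $N'\subset N\subset M$ with $\dim N/N'<\infty$, and choose a submodule
$M'\subset M$ maximal with $M'\cap N=N'$. Then $N/N'$ is essential in $M/M'$, so $\dim M/M'<\infty$, and functionals on $N/N'$ extend to $M/M'$.

Let $A^\circ$ be the union of the bimodules $(A/\mathfrak a)^*$ over the ideals $\mathfrak a$ of finite codimension. We have
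$\Hom_A(X,A^\circ)=X^*$ for $X\in\A$; in this proof $X^*$ is the linear dual. So $A^\circ$ is an injective object of $\Ind\C$ having $\II$ as a direct summand.
Moreover $e_iA\otimes_AA^\circ=(Ae_i)^\circ$. Resolving the right module $X^*$ by finite sums of the $e_iA$, we obtain
\begin{equation}\label{tor}
\Ext^i(A^\circ,X)\cong\Tor_i^A(X^*,A^\circ)^*,\qquad
\Tor_i^A(X^*,A^\circ)\cong\Ext^i_{A^{\op}}(X^*,A)^\circ.
\end{equation}
By (A1), only finitely many summands $e_jA$ of $A$ contribute to $\Ext^i_{A^\op}(X^*,A)$. So this space is finite dimensional by
Lemma~\ref{finite}(b). Hence $\dim\Ext^i(\II,\be)<\infty$ for all $i$.

It remains to show that these groups are not all zero. If they were, then $\Ext^\bullet(I,\be)$ would vanish for every injective $I$.
By \eqref{adj}, $\Ext^\bullet(A^\circ,X)=0$ for all $X\in\C$. By \eqref{tor}, the class $\X$ of finitely generated right modules $N$
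with $\Tor^A_\bullet(N,A^\circ)=0$ would contain all finite dimensional ones.

Let $R$ be an infinite dimensional unital prime quotient with $R/cR\in\X$ for all regular $c$. The right module $Q/R$ is the directed
union of the modules $c^{-1}R/R\cong R/cR$, so $\Tor_\bullet^A(Q/R,A^\circ)=0$. Also $\Tor^A_\bullet(Q,A^\circ)=0$ by Lemma~\ref{finite}(a), since
$A^\circ$ is locally finite. Thus $R\in\X$. By Lemma~\ref{devissage}, all $e_iA$ lie in $\X$. So $A^\circ=0$, which is absurd.
\end{proof}

Recall that $\C$ is \emph{noetherian} if all $I(L)$ are artinian. The \emph{basic algebra} of $\C$ is $\End(\II)^{\op}$.

\begin{corollary}\label{pi}
A noetherian tensor category whose basic algebra satisfies a polynomial identity has a distinguished invertible object.
Hence Radford's formula holds in it.
\end{corollary}
\begin{proof}
The basic algebra $B$ is pseudocompact, and $\C$ is the category of its finite dimensional discrete modules \cite{G}. Let $e_L\in B$ be the
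projection onto $I(L)$. Closed submodules of the $Be_L$ and the $e_LB$ correspond, reversing inclusions, to subobjects of indecomposable
injectives in $\Ind\C$ and $\Ind(\C^\vee)$, where $\C^\vee$ is $\C$ with arrows reversed. Duality gives $\C^\vee\simeq\C$, and finitely generated
submodules are closed. So all $Be_L$ and $e_LB$ are noetherian. It follows that $A=\bigoplus e_LBe_{L'}$ satisfies (A2).

To prove (A1), take a multilinear identity of $B$, of degree $n$. If $f_0,\dots,f_n$ are orthogonal idempotents and
$b_i\in f_iBf_{i-1}$, then all products of the $b_i$ in an order other than $b_n\cdots b_1$ vanish. Hence
\begin{equation}\label{stair}
f_nBf_{n-1}\cdots f_1Bf_0=0.
\end{equation}
Put $f_0=e_L$. Given $f_0,\dots,f_m$, let $U_m\subset Bf_0$ be the submodule generated by all $e_{L'}Bf_0$ such that $e_{L'}$ does not occur in
$f_0+\dots+f_m$. Since $U_m$ is finitely generated, $U_m=Bf_{m+1}Bf_0$ for a finite sum $f_{m+1}$ of such $e_{L'}$. For $m\ge1$ we have
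$f_{m+1}Bf_0\subset U_{m-1}$, so $f_{m+1}Bf_0=f_{m+1}Bf_mBf_0$. By \eqref{stair}, $f_nBf_0=0$ and so $U_{n-1}=0$. Thus $e_{L'}Be_L=0$ for almost all $L'$.
The other half of (A1) is symmetric.

Now $Ae_L=Be_L$. A finite dimensional $A$-module is a quotient of a finite sum of these modules by a finitely generated, hence closed,
submodule. So it is a discrete $B$-module. Therefore $\C\simeq\A$, and Theorem~\ref{fbn} applies.
\end{proof}

\begin{remark}
Theorem~\ref{fbn} applies to finite dimensional modules over a noetherian PI quasi-Hopf algebra with bijective antipode. For another example, let $k$ be
algebraically closed and let $W$ be an invertible object of the center of a fusion category. The nilpotent modules over the tensor algebra of $W$, with $W$ primitive, form a tensor
category. As an abelian category it consists of the nilpotent representations of a union of oriented cycles, so Corollary~\ref{pi} applies. It has no
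nonzero projective objects, and in general no fiber functor.
\end{remark}

\section{Comparison with \cite{WZ}}\label{comparison}

In \cite{WZ} a Hopf algebra $H$ is called right AS-co-Gorenstein of dimension $d$ if, in the category of right comodules, $\Ext^i(H,?)=0$ for $i>d$,
and $\Ext^i(H,k)$ is one-dimensional for $i=d$ and zero otherwise. We need only one of these conditions.

\begin{corollary}\label{cogor}
Let $H$ be a Hopf algebra with bijective antipode. If $\dim\Ext^d(H,k)=1$ in the category of right $H$-comodules for some $d$, then
\eqref{hopf} holds for some grouplike element $g\in H$ and some character $\alpha$.
\end{corollary}
\begin{proof}
We have $H\cong\bigoplus_LI(L)^{n_L}$ with $n_L=\dim L/\dim\End(L)$. Hence
\[
\Ext^d(H,k)=\prod_L\Ext^d(I(L),k)^{n_L}.
\]
So exactly one simple comodule $D$ contributes, $n_D=1$, and $\dim\Ext^d(I(D),k)=1$. The local algebra $\End(I(D))$ acts on this line, so
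$\End(D)=k$. Thus $\dim D=1$, that is, $D=kg$ for a grouplike element $g$, and $D$ is distinguished.

The comodules $V^{**}$ and ${}^{**}V$ are $V$ with the coaction twisted by $S^2$ and $S^{-2}$. On underlying vector spaces, the isomorphism $\delta$ of
Theorem~\ref{main} is a tensor automorphism of the forgetful functor, so it is given by a character $\alpha$. Its colinearity says that
$S^2(h\actr\alpha)=gS^{-2}(\alpha\actl h)g^{-1}$. Applying $S^2$ and replacing $h$ by $h\actr\alpha^{-1}$ gives \eqref{hopf}.
\end{proof}

\begin{remark}
Wu and Zhu do not assume that $S$ is bijective. They prove \eqref{hopf} for AS-co-Gorenstein $H$ whenever $\Ext^d(H,k)$ is a rational $H^*$-module, and they
use coreflexivity of the coradical to ensure rationality. The first paragraph of the proof above does not involve $S$. It shows that the projection
$e$ onto $I(kg)$ acts on $\Ext^d(H,k)$ as the identity. So $f\in H^*$ acts as $efe$ does, that is, by the scalar $f(g)$. Thus rationality is automatic, and
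coreflexivity can be dropped from their co-Gorenstein theorem.
\end{remark}

For PI Hopf algebras, the Gorenstein property in the next statement is known \cite{WZh,HTWZ}.

\begin{corollary}
A fully bounded noetherian Hopf algebra $H$ is AS-Gorenstein and satisfies \eqref{hopf}.
\end{corollary}
\begin{proof}
A noetherian Hopf algebra has bijective antipode \cite{Sc}, so the finite dimensional $H$-modules form a tensor category. Apply Theorem~\ref{fbn}. The object $D$ is
one-dimensional, so $I(D)$ occurs once in $H^\circ$. By \eqref{tor}, $\Ext^i_{H^\op}(k,H)$ is a one-dimensional left module $E$ for $i=d$ and is zero otherwise.

Let $P_\bullet\to k$ be a resolution by finitely generated projective right modules. Then $E$ embeds in the cokernel $N$ of
$\Hom_H(P_{d-1},H)\to\Hom_H(P_d,H)$, and $N$ has projective dimension at most $d$. If $M$ is an injective left module, then $M\otimes E$ is injective and so
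is a summand of $M\otimes N$. Tensoring preserves projective modules, so $M$ has projective dimension at most $d$. Hence
$\Ext^i_{H^\op}(Y,H)^*=\Tor_i^H(Y,H^*)=0$ for all finitely generated $Y$ and $i>d$.

Thus $H$ is right AS-Gorenstein, and by the antipode also left AS-Gorenstein.
Formula \eqref{hopf} holds for every noetherian AS-Gorenstein Hopf algebra by \cite[Theorem 1.2]{WZ}.
\end{proof}

\section{A noetherian counterexample}\label{example}

\begin{theorem}\label{counter}
There is a noetherian tensor category $\C$ over $\mathbb C$ whose only invertible object is $\be$, and which contains an object $E$ such that
$E,\,E^{**},\,E^{****},\dots$ are pairwise non-isomorphic. In particular, Radford's formula fails in $\C$.
\end{theorem}

Let $q,t\in\mathbb C$ be algebraically independent. Let $\cS$ be the additive Karoubi envelope of the oriented skein category with parameters
$q-q^{-1}$ and $t$, that is, the quantum analogue of Deligne's interpolation category for the general linear group. We use the following facts, for which see
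\cite[Section 1]{Br}.
\begin{itemize}
\item $\cS$ is a semisimple ribbon tensor category. It is $\mathbb Z$-graded, with a simple object $V$ of degree $1$ and twist $t$. Every simple object is a
summand of some $V^{\otimes a}\otimes(V^*)^{\otimes b}$.
\item If $c$ is the braiding, then $T=c_{V,V}$ satisfies $(T-q)(T+q^{-1})=0$. The algebra $\End(V^{\otimes n})$ is the Hecke algebra $H_n$, with generators
$T_1,\dots,T_{n-1}$ and basis $T_w$, $w\in S_n$.
\item The complexified Grothendieck ring of $\cS$ is a polynomial ring. Hence $\be$ is the only invertible object.
\end{itemize}

Define objects $V^+$ and $V^-$ of the center $\Z(\cS)$ by equipping $V$ with the half-braidings $V\otimes M\to M\otimes V$ given, for $M$ of degree $n$, by
\[
\sigma^+_M=q^{n}c_{V,M},\qquad\sigma^-_M=q^{-n}c_{M,V}^{-1}.
\]
Let $W=V^+\oplus V^-$, with half-braiding $\sigma$. The tensor algebra of $W$ is a graded Hopf algebra in $\Ind\Z(\cS)$ with $W$ primitive. The subobject
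$\ker(1+\sigma_W)\subset W\otimes W$ is primitive as well. So the quotient $B=\bigoplus_{n\geq0}B_n$ by the ideal it generates is a connected graded Hopf algebra, and its
antipode is bijective.

Let $\C$ be the category of $B$-modules in $\cS$. It is a tensor category, and the forgetful functor to $\cS$ is a tensor functor; cf.\ \cite{BLV}.
Explicitly, an object of $\C$ is an object $M\in\cS$ with morphisms $x,y:V\otimes M\to M$, the actions of $V^+$ and $V^-$, such that
\begin{equation}\label{rel}
\begin{gathered}
x(1\otimes x)T_1=q\,x(1\otimes x),\qquad y(1\otimes y)T_1=q\,y(1\otimes y),\\
x(1\otimes y)=q\,y(1\otimes x)T_1.
\end{gathered}
\end{equation}
Here $T_1$ acts on the first two factors of $V\otimes V\otimes M$. To see \eqref{rel}, note that $\sigma^+_V=qT$ and $\sigma_V^-=(qT)^{-1}$, and that for both of
them the $(-1)$-eigenspace is the image of $T-q$. On a tensor product the action is
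\begin{equation}\label{coproduct}
x_{M\otimes N}=x_M\otimes1+(1\otimes x_N)(\sigma_M^+\otimes1),
\end{equation}
and similarly for $y$ with $\sigma^-$. Since $x$ and $y$ raise the degree, the simple objects of $\C$ are those of $\cS$ with zero action. So $\be$ is the only
invertible object of $\C$.

For scalars $\alpha,\beta$, not both zero, let $E_{\alpha,\beta}=\be\oplus V$, where $x$ and $y$ act as the maps $\alpha\,\id$ and $\beta\,\id$ from $V\otimes\be$ to $V$.
Two such objects are isomorphic if and only if the pairs $(\alpha,\beta)$ are proportional.

\begin{lemma}\label{dd}
We have $E_{\alpha,\beta}^{**}\cong E_{\alpha,\,(qt)^2\beta}$.
\end{lemma}
\begin{proof}
Put $\epsilon^\pm=\ev_V\circ\sigma^\pm_{V^*}:V\otimes V^*\to\be$. Evaluations are morphisms of $\C$. By \eqref{coproduct} this forces $x$ and $y$ to act on
$E_{\alpha,\beta}^*=\be\oplus V^*$ by $-\alpha\epsilon^+$ and $-\beta\epsilon^-$. For the same reason, they act on $E^{**}_{\alpha,\beta}=\be\oplus V^{**}$ by
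$\alpha u^+$ and $\beta u^-$, where the isomorphisms $u^\pm:V\to V^{**}$ are defined by $\ev_{V^*}(u^\pm\otimes1)=\epsilon^\pm$.

The ribbon axiom gives $\ev_V\,c_{V,V^*}\,c_{V^*,V}=t^{-2}\ev_V$. As $V^*$ has degree $-1$,
\[
\epsilon^-=q\,\ev_V\,c_{V^*,V}^{-1}=qt^2\,\ev_V\,c_{V,V^*}=(qt)^2\epsilon^+.
\]
So $u^-=(qt)^2u^+$, and the lemma follows.
\end{proof}

It remains to prove that $\C$ is noetherian. We use the Gr\"obner method of Sam and Snowden \cite{SaS}.
Fix $X=V^{\otimes a}\otimes(V^*)^{\otimes b}$ and put $r=a+b$. Let $B$ act on $B\otimes X$ through the first factor, and set
\[
\Phi_n=\Hom(V^{\otimes n}\otimes X,\,B\otimes X)=\Hom(V^{\otimes n}\otimes X,\,B_n\otimes X),\qquad\Phi=\bigoplus_n\Phi_n.
\]
Each $\Phi_n$ is a finite dimensional right $H_n$-module. Put $\varepsilon_x=-1$ and $\varepsilon_y=1$. For $u\in\{x,y\}$ and $1\le p\le n+1$, define
\[
u_p:\Phi_n\to\Phi_{n+1},\qquad u_pf=u\circ(1\otimes f)\circ T_1^{\varepsilon_u}T_2^{\varepsilon_u}\cdots T_{p-1}^{\varepsilon_u}.
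\]

\begin{lemma}\label{insert}
{\rm(a)} For $u,v\in\{x,y\}$ and $p\le s$ we have $v_{s+1}u_p=q^{\varepsilon_u}u_pv_s$.

{\rm(b)} For $n>2r$ we have $\Phi_n=\sum_{u,p}u_p\Phi_{n-1}$.
\end{lemma}
\begin{proof}
(a) The braid relations give $T_{i+1}(T_1^{\varepsilon}\cdots T_s^{\varepsilon})=(T_1^{\varepsilon}\cdots T_s^{\varepsilon})T_i$ for $i<s$ and $\varepsilon=\pm1$. Therefore
\begin{align*}
v_{s+1}u_pf&=v(1\otimes u)(1\otimes1\otimes f)\,(T_2^{\varepsilon_u}\cdots T_p^{\varepsilon_u})(T_1^{\varepsilon_v}\cdots T_s^{\varepsilon_v})\\
&=v(1\otimes u)T_1^{\varepsilon_v}(1\otimes1\otimes f)\,(T_2^{\varepsilon_v}\cdots T_s^{\varepsilon_v})(T_1^{\varepsilon_u}\cdots T_{p-1}^{\varepsilon_u}).
\end{align*}
In each of the four cases, \eqref{rel} says that $v(1\otimes u)T_1^{\varepsilon_v}=q^{\varepsilon_u}u(1\otimes v)$. This gives (a).

(b) The braiding identifies $X\otimes X^*$ with $V^{\otimes r}\otimes(V^{\otimes r})^*$. By adjunction, the spaces $\Phi_n$ and the operators $u_p$ are unchanged if we replace $X$ by
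$V^{\otimes r}$, and we do so.

A word of length $n$ in $x,y$ defines a morphism $\mu:V^{\otimes n}\to B_n$. By the last relation in \eqref{rel}, permuting the letters only multiplies $\mu$ on the right by an invertible
element of $H_n$. Since $\cS$ is semisimple and $W$ generates $B$, the space $\Phi_n$ is spanned by the morphisms $(\mu\otimes1)T_w$ with $w\in S_{n+r}$. As $n>2r$, we may
take $\mu$ to begin with $i>r$ copies of one letter $u$. Then $\mu T_j=q\mu$ for $j<i$.

Write $w=w_1w_0w_2$ with lengths adding, where $w_1\in S_i$, $w_2\in S_n$ and $w_0$ is the shortest element of $S_iwS_n$. Then $w_0$ is increasing on $\{1,\dots,n\}$, and
$w_0^{-1}$ is increasing on $\{1,\dots,i\}$. Since $i>r$, some $l\le n$ has $w_0(l)\le i$. Hence $w_0(1)\le i$, and so $w_0^{-1}(1)\le w_0^{-1}(w_0(1))=1$. Thus $w_0$ fixes $1$, and
$(\mu\otimes1)T_{w_0}\in u_1\Phi_{n-1}$. It follows that $(\mu\otimes1)T_w\in(u_1\Phi_{n-1})H_n$.

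Finally,
\[
H_n=\sum_{p=1}^n(1\otimes H_{n-1})\,T_1^{\varepsilon}\cdots T_{p-1}^{\varepsilon}\qquad(\varepsilon=\pm1).
\]
For $\varepsilon=1$ this is the coset decomposition, and the automorphism $T_j\mapsto-T_j^{-1}$ gives the case $\varepsilon=-1$. So $(u_1\Phi_{n-1})H_n=\sum_pu_p\Phi_{n-1}$.
\end{proof}

\begin{lemma}\label{acc}
The $B$-module $B\otimes X$ satisfies the ascending chain condition on submodules.
\end{lemma}
\begin{proof}
A submodule $N$ defines a graded subspace $\bigoplus_n\Hom(V^{\otimes n}\otimes X,N)$ of $\Phi$ that is stable under all $u_p$. Every simple constituent of $B\otimes X$ is a
summand of some $V^{\otimes n}\otimes X$, so strict inclusions of submodules give strict inclusions of subspaces. It is therefore enough to prove the chain condition for stable graded subspaces of $\Phi$.

Consider pairs $(\omega,f)$, where $f$ belongs to a fixed basis of $\Phi_m$ for some $m\le2r$, and $\omega$ is a word in $x,y,\bullet$ with exactly $m$ bullets. If the other letters of $\omega$ are
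$u^{(1)},\dots,u^{(s)}$, in positions $p_1<\dots<p_s$, put
\[
\pi(\omega,f)=u^{(s)}_{p_s}\cdots u^{(1)}_{p_1}f.
\]
By Lemma~\ref{insert}(a), $u_p\pi(\omega,f)=\lambda\,\pi(\omega',f)$, where $\omega'$ is obtained by inserting $u$ into $\omega$ in position $p$, and $\lambda$ is a power of $q$. Let $F$ be the vector space with
these pairs as a basis, graded by the length of $\omega$. Define $u_p(\omega,f)=\lambda(\omega',f)$ with the same scalars. Then $\pi:F\to\Phi$ commutes with the operators, and it is surjective by
Lemma~\ref{insert}(b). So we may replace $\Phi$ by $F$.

Order the basis of each degree of $F$ first by $f$ and then lexicographically by $\omega$. Inserting a given letter in a given position preserves this order strictly. Hence the set of leading terms of a
stable graded subspace is closed under insertion of the letters $x,y$. By Higman's lemma \cite{Hi}, words in a finite alphabet are well-quasi-ordered by the subword relation, so such sets satisfy the
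ascending chain condition. Nested graded subspaces with the same leading terms coincide, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $M_n=(B/B_{\ge n})\otimes X\in\C$, and let $I$ be the union of the objects $M_n^*$ in $\Ind\C$. For $Y\in\C$ we have
\[
\Hom(Y,I)=\varinjlim\Hom_\C(M_n,{}^*Y)=\Hom_\cS(X,{}^*Y).
\]
This is exact in $Y$, so $I$ is injective. It contains $X^*$, so every indecomposable injective is a summand of such an $I$. As an ind-object of $\cS$ we have $I=\bigoplus_n(B_n\otimes X)^*$, with the
summands in distinct degrees. Taking annihilators degree by degree therefore turns a strictly descending chain of subobjects of $I$ into a strictly ascending chain of submodules of $B\otimes X$. By
Lemma~\ref{acc}, $I$ is artinian. Hence $\C$ is noetherian.

Since $qt$ is not a root of unity, Lemma~\ref{dd} shows that the iterated double duals of $E=E_{1,1}$ are pairwise non-isomorphic. Radford's formula, necessarily with $D=\be$, would give $E^{****}\cong E$.
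\end{proof}

\begin{remark}
The algebras $\End(I(L))$ in this example are finite dimensional, and its basic algebra satisfies (A2). So condition (A1) cannot be omitted from the arguments of Section~\ref{bounded}.
Since $\dim\End(V^{\otimes n})=n!$, the category $\C$ has no fiber functor, and it gives no counterexample among Hopf algebras.
\end{remark}

\begin{thebibliography}{HTWZ}

\bibitem[BBT]{BBT} M.~Beattie, D.~Bulacu, B.~Torrecillas, \emph{Radford's $S^4$ formula for co-Frobenius Hopf algebras}, J. Algebra \textbf{307} (2007).

\bibitem[BZ]{BZ} K.~A.~Brown, J.~J.~Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra \textbf{320} (2008).

\bibitem[BLV]{BLV} A.~Brugui\`eres, S.~Lack, A.~Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. \textbf{227} (2011).

\bibitem[Br]{Br} J.~Brundan, \emph{Representations of the oriented skein category}, arXiv:1712.08953.

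\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{An analogue of Radford's $S^4$ formula for finite tensor categories}, Int. Math. Res. Not. (2004), arXiv:math/0404504.

\bibitem[F]{F} F.~T.~Farrell, \emph{Poincar\'e duality and groups of type (FP)}, Comment. Math. Helv. \textbf{50} (1975).

\bibitem[FSS]{FSS} J.~Fuchs, G.~Schaumann, C.~Schweigert, \emph{Eilenberg--Watts calculus for finite categories and a bimodule Radford $S^4$ theorem}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem[G]{G} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962).

\bibitem[GW]{GW} K.~R.~Goodearl, R.~B.~Warfield, \emph{An introduction to noncommutative noetherian rings}, 2nd ed., Cambridge Univ. Press, 2004.

\bibitem[Hi]{Hi} G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952).

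\bibitem[HTWZ]{HTWZ} H.~Huang, X.~Tang, X.~Wang, J.~J.~Zhang, \emph{When are noetherian Hopf algebras affine?}, arXiv:2611.41147.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Categories and sheaves}, Springer, 2006.

\bibitem[LWZ]{LWZ} D.-M.~Lu, Q.-S.~Wu, J.~J.~Zhang, \emph{Homological integral of Hopf algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem[MR]{MR} J.~C.~McConnell, J.~C.~Robson, \emph{Noncommutative noetherian rings}, Amer. Math. Soc., 2001.

\bibitem[R]{R} D.~E.~Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. \textbf{98} (1976).

\bibitem[RWZ]{RWZ} D.~Rogalski, R.~Won, J.~J.~Zhang, \emph{A proof of the Brown--Goodearl conjecture for module-finite weak Hopf algebras}, arXiv:1912.11922.

\bibitem[SaS]{SaS} S.~V.~Sam, A.~Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. \textbf{30} (2017).

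\bibitem[Sc]{Sc} A.~Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SS]{SS} T.~Shibata, K.~Shimizu, \emph{Nakayama functors for coalgebras and their applications to Frobenius tensor categories}, arXiv:2110.08739.

\bibitem[StZ]{StZ} J.~T.~Stafford, J.~J.~Zhang, \emph{Homological properties of (graded) noetherian PI rings}, J. Algebra \textbf{168} (1994).

\bibitem[WZh]{WZh} Q.-S.~Wu, J.~J.~Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[WZ]{WZ} Q.-S.~Wu, R.~Zhu, \emph{The fourth-power formula for the antipode in AS-Gorenstein Hopf algebras}, arXiv:2611.30340.

\end{thebibliography}
\end{document}
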